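\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\arr}{\mathsf{e}}
\newcommand{\on}{\text{ on }}

\begin{document}
\title[Persistence of geodesics in LPP]{Persistence probabilities and sojourn times for geodesics in last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniformly chosen up-right path from $(0,0)$ to $(n,n)$ stays on a given side of the diagonal with probability $1/(n+1)$, and the fraction of time it spends on that side is asymptotically uniform. We show that both laws fail for the geodesic in exponential last passage percolation. There is an exponent $\theta$, with $0<\theta<1/2$, such that the semi-infinite geodesic stays on one side of the diagonal for $n$ steps with probability $n^{-\theta+o(1)}$, and the geodesic from $(0,0)$ to $(n,n)$ stays on one side with probability $n^{-2\theta+o(1)}$. The estimates are uniform over all scales. They imply that the time $A$ spent below zero by the geodesic of the directed landscape satisfies $\P(A\le x)=x^{2\theta+o(1)}$ as $x\to0$, so that L\'evy's uniform law does not hold for it. The bound $\theta<1/2$ comes from an inequality of Sparre Andersen type for the geodesic tree, together with a polynomial gain in the Harris inequality.
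\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of main results}

How likely is a stochastic process to keep its sign for a long time, and how does it divide its time between the two signs? For random walks the answers are classical. If $u_k$ is the probability that simple random walk stays nonnegative for $k$ steps, then
\begin{equation}\label{e:srw}
\sum_{k=0}^{n}u_{2k}u_{2n-2k}=1,
\end{equation}
and $u_n$ has order $n^{-1/2}$. By the work of Sparre Andersen \cite{SA53}, the \emph{persistence exponent} $1/2$ is common to all symmetric walks. The bridge of length $2n$ stays nonnegative with probability $1/(n+1)$, and the number of its steps below zero is uniform on $\{0,2,\dots,2n\}$ \cite{CF49}. In the limit one obtains L\'evy's law \cite{Lev39} that the time spent below zero by Brownian bridge is uniform on $[0,1]$. These laws for bridges do not need independent increments, since cyclic stationarity is enough \cite{Kal99}. We ask whether they survive, at least asymptotically, for geodesics in the Kardar-Parisi-Zhang (KPZ) universality class, and we show that they do not.

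The model is exponential last passage percolation (LPP). The vertices of $\Z^2$ carry independent rate one exponential weights $\omega_v$, and the geodesic between two ordered vertices is the almost surely unique up-right path of largest total weight joining them. We encode an up-right path by the function whose value at time $t$ is $i-j$, where $(i,j)$ is its vertex with $i+j=t$. Let $\Gamma_n$ be the geodesic from $(0,0)$ to $(n,n)$, and let $\Gamma$ be the almost surely unique semi-infinite geodesic from $(0,0)$ in the direction $(1,1)$. For real $1\le r\le n$ put
$$p(r,n):=\P\big(\Gamma(t)\ge 0\text{ for all integers }t\in[r,n]\big).$$
In the next two theorems, $o(1)$ is a quantity that tends to $0$ as $n/r\to\infty$, uniformly in $r\ge1$. The first says that $\Gamma$ has a persistence exponent, and that it is strictly more persistent than a random walk.

\begin{maintheorem}\label{t:semi}
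There exists $\theta$ with $0<\theta<\frac12$ such that
$$p(r,n)=(r/n)^{\theta+o(1)}.$$
\end{maintheorem}

The second result concerns the finite geodesic, for which each endpoint contributes one factor of this size. Let $N_n$ be the number of integers $t\in[0,2n]$ with $\Gamma_n(t)<0$.

\begin{maintheorem}\label{t:finite}
With $\theta$ as in Theorem \ref{t:semi}, each of the probabilities
\begin{gather*}
P_1(r,n):=\P\big(\Gamma_n\ge0\on[r,2n-r]\big),\qquad P_2(r,n):=\P(N_n<r),\\
P_3(r,n):=\P\big(\min_t\Gamma_n(t)\ge-r^{2/3}\big)
\end{gather*}
equals $(r/n)^{2\theta+o(1)}$. In particular, $\P(\Gamma_n\ge0\on[0,2n])=n^{-2\theta+o(1)}$.
\end{maintheorem}

For a uniformly chosen path the analogue of $P_2$ has order $r/n$. As $2\theta<1$, the ballot theorem and the Chung--Feller theorem fail for the geodesic by a polynomial factor. The uniformity in $r$ lets us pass to the scaling limit. Let $\Pi$ be the geodesic from $(0,0)$ to $(0,1)$ in the directed landscape \cite{DOV22}, let $A$ be the Lebesgue measure of $\{s\in[0,1]:\Pi(s)<0\}$, and let $\tau$ be the first time at which $\Pi$ attains its minimum.

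\begin{maincoro}\label{c:dl}
As $x\downarrow0$,
$$\P(A\le x)=x^{2\theta+o(1)},\qquad \P(\min\Pi\ge-x)=x^{3\theta+o(1)},\qquad \P(\tau\le x)\ge x^{2\theta+o(1)}.$$
Hence neither $A$ nor $\tau$ has a bounded density. In particular neither is uniformly distributed.
\end{maincoro}

There is also a consequence for the totally asymmetric simple exclusion process (TASEP).

\begin{maincoro}\label{c:tasep}
Start TASEP on $\Z$ with a second class particle at the origin and all other sites independently occupied with probability $1/2$. The probability that the second class particle does not visit $-1$ by time $t$ is $t^{-\theta+o(1)}$ as $t\to\infty$.
\end{maincoro}

We do not determine $\theta$, and the proof gives no explicit lower bound on $\frac12-\theta$.

\subsection{Background and related results}

Persistence exponents of non-Markovian processes are rarely known, and often even their existence is open; see the surveys \cite{AS15,BMS13}. In the KPZ class they have mostly been studied for the height function. Temporal persistence was investigated numerically in \cite{KK99}. Spatial persistence of the Airy processes was studied in \cite{FF13}, and Ferrari and Liu \cite{FL24} proved that the decay rate exists for the Airy$_1$ process.

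For geodesics, the closest result we know is that of Basu and Bhatia \cite{BB21}. They showed that two-sided confinement of $\Gamma_n$ to a strip of width $\delta n^{2/3}$ has probability $\exp(-\Theta(\delta^{-3/2}))$, and they proved sharp small deviation bounds at a single time. The quantity $P_3$ is the one-sided version of their small ball probability. Liu \cite{Liu22} computed the one point distribution of the geodesic, and Ganguly and Zhang \cite{GZ22} constructed geodesic local time in the directed landscape and found the dimension of the zero set. The probabilities of individual paths are studied in \cite{AC21,MN26}. We are not aware of an earlier proof that a persistence exponent exists for geodesics, or of an earlier comparison with the random walk exponent.

The usual tools do not apply directly. For self-similar processes of index $H$ with stationary increments, the method of Molchan \cite{Mol99} leads to the exponent $1-H$. However, a geodesic near its starting point does not look like a geodesic near an interior point, whose local limit was identified in \cite{DSV22}. Tassopoulos and Sarkar \cite{TS26} recently proved that the two laws are mutually singular, and the persistence probability is governed by the scales near the starting point. Moreover, the event that a geodesic stays on one side of the diagonal is not monotone in the weights.

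\subsection{Outline of the proofs and new contributions}

\subsubsection{The bound $\theta\le1/2$}
The tree of semi-infinite geodesics in the direction $(1,1)$ has the same law as its planar dual \cite{Pim16,Sep20}. Follow the tree from the origin, but reflect at the diagonal. Just after the last reflection, both the forward geodesic and the backward dual path stay on one side. This is an instance of the duality between reflection and absorption \cite{Sie76}. Given the Busemann function on one antidiagonal, the two events are independent and monotone in opposite directions. With $p_k=\P(\Gamma\ge0\on[0,k])$, the Harris inequality then gives
\begin{equation}\label{e:SA}
\sum_{k=0}^{n}p_{2k}\,p_{2n-2k}\ \ge\ 1,
\end{equation}
to be compared with \eqref{e:srw}. This inequality is the main new observation of the paper. Convolution inequalities of a similar shape were obtained for integrated random walks, by a different argument, in \cite{DDG13}.

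\subsubsection{The strict inequality}
We show that the Harris inequality loses a power of $n$ here. To do so we interpolate between the dependent and the independent situation by resampling, as Radhakrishnan and Tassion \cite{RT24} did for arm events in planar percolation (see also \cite{GM24}). We avoid any separation estimate for the conditioned measure. The events are monotone in the \emph{values} of the Busemann function, and not only in its increments, so it suffices to resample one real variable per scale. An unconditional large deviation bound shows that most of these variables are pivotal for both events.

\subsubsection{Existence of the exponent}
We prove that $p(r,n)$ agrees with $p(r,m)p(m,n)$ up to a power of $\log(n/r)$. For the lower bound we need a persistent geodesic to move away from the diagonal. This follows by comparing it with many independent short geodesics, a device sketched in \cite[Section 3]{BB21}. The upper bound uses comparison with a slightly tilted stationary model and a change of measure, as in \cite{CP15,BS10}. Convergence to the directed landscape then shows that all scales have the same exponent.

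\subsubsection{The finite geodesic}
For the lower bound in Theorem \ref{t:finite} we ask for persistence at the two ends independently, and we plant a heavy path in a thin middle slab to pull the geodesic to the correct side. Planting of this kind goes back to \cite{BSS14}, and we build the heavy path block by block as in \cite[Section 4]{BB21}.

\subsection*{Organization of the paper}
Section \ref{s:prelim} lists the known results we use. Section \ref{s:SA} proves \eqref{e:SA} and its strict form. Section \ref{s:quasi} establishes quasi-multiplicativity, and Section \ref{s:finite} compares $\Gamma_n$ with $\Gamma$. The main results are deduced in Section \ref{s:proofs}, and Section \ref{s:dis} contains some open questions.

\section{Basic estimates and the stationary model}\label{s:prelim}

From now on we write the vertex $(i,j)$ as $(x,t)=(i-j,i+j)$, and we call $x$ its position and $t$ its time. The vertices are thus the integer pairs with $x+t$ even, and $o$ is the origin. If we name a vertex $(x,t)$ with $x$ real, then $x$ is to be rounded up to the parity of $t$. Conditions imposed on a time interval refer to the integers in it. The letters $C,c$ denote positive absolute constants which may change from line to line.

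Let $\Gamma_{u,v}$ be the geodesic from $u$ to $v$, and let $T(u,v)$ be its weight with the last vertex omitted. Uniqueness gives the usual \emph{ordering}: if two geodesics satisfy $\gamma\le\gamma'$ at two times, then they do so at all times in between.

\subsection{Passage times}
We need only the following weak forms of the known estimates. They hold whichever endpoints are counted in $T$.

\begin{proposition}[{\cite[Theorem 2]{LR10}, \cite{Joh00}}]\label{p:tails}
Let $\mu(y,s)=s+\sqrt{s^2-y^2}$, so that $2s-y^2/s\le\mu(y,s)\le 2s-y^2/(2s)$.
\begin{enumerate}
\item[(i)] For every vertex $(y,s)$ with $s\ge1$ and $|y|\le s/2$, and every $u\ge0$,
$$\P\big(|T(o,(y,s))-\mu(y,s)|\ge us^{1/3}\big)\le Ce^{-cu}.$$
\item[(ii)] For all large even $s$, $\P\big(T(o,(0,s))\ge2s+s^{1/3}\big)\ge c$.
\end{enumerate}
\end{proposition}

The next lemma controls all paths across a slab at once. Its proof is the extension argument of \cite{BSS14,BGZ21}. For integers $t<t'$ and $s=t'-t$, let $\xi(t,t')$ be the smallest $\xi\ge0$ such that, for all $x,y$, every path from $(x,t)$ to $(y,t')$ has weight (both endpoints included) at most
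\begin{equation}\label{e:env}
2s+\xi s^{1/3}+s^{1/6}|x|^{1/4}-|x-y|s^{-1/3}.
\end{equation}

\begin{lemma}\label{l:env}
For all $t<t'$ and $u\ge0$ we have $\P(\xi(t,t')>u)\le Ce^{-cu}$.
\end{lemma}

\begin{proof}
For bounded $s$, take a union bound over $x$ and the $2^s$ paths from $(x,t)$. Let $s$ be large, and put $I_i=[is^{2/3},(i+1)s^{2/3})$. Let $\cA_{ij}(z)$ be the event that some path from $I_i\times\{t\}$ to $I_j\times\{t'\}$ has weight at least $2s+zs^{1/3}$. We need only consider pairs $i,j$ joined by some path. Fix vertices $v\in I_i\times\{t-s\}$ and $v'\in I_j\times\{t'+s\}$; their positions differ by at most $3s/2$.

Condition on the weights at times in $[t,t']$, and on $\cA_{ij}(z)$ select a path as in its definition. By Proposition \ref{p:tails}(i), with conditional probability at least $1/2$ it extends to a path from $v$ to $v'$ of weight at least $6s+(z-C)s^{1/3}$. A second application of Proposition \ref{p:tails}(i) gives, for all real $z$,
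$$\P(\cA_{ij}(z))\le C\exp\Big(-c\big(z+\tfrac16(|i-j|-1)_+^2\big)\Big).$$
If $\xi(t,t')>u$, then some $\cA_{ij}(z)$ occurs with $z=u+|i|^{1/4}-|i-j|-2$. Summing over $i,j$ finishes the proof.
\end{proof}

\subsection{Busemann functions}
For $\lambda\in[0,\frac14]$ put $\nu(\lambda)=4\lambda/(1+4\lambda^2)$, so that $3\lambda\le\nu(\lambda)\le4\lambda$.

\begin{proposition}[{\cite[Sections 2--4]{Sep20}}]\label{p:buse}
For each $\lambda\in[0,\frac14]$ there is a random function $H^\lambda$ on the vertices, with $H^\lambda(o)=0$ and translation covariant increments, that has the following properties.
\begin{enumerate}
\item[(i)] Almost surely, for every vertex $v=(x,t)$,
\begin{equation}\label{e:back}
H^\lambda(x,t)=\min_{\pm}H^\lambda(x\pm1,t+1)-\omega_v .
\end{equation}
The path $\Gamma^\lambda_v$ that starts at $v$ and always steps to the minimizing vertex is the unique semi-infinite geodesic from $v$ with asymptotic slope $\nu(\lambda)$. It is a function of the weights at times $\ge t$.
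\item[(ii)] Define the dual weights $\ho_v$ by
\begin{equation}\label{e:forw}
H^\lambda(x,t)=\max_{\pm}H^\lambda(x\pm1,t-1)+\ho_v .
\end{equation}
For each $s$, the increments $H^\lambda(x+1,s)-H^\lambda(x-1,s)$, the weights $\omega_v$ at times $<s$, and the dual weights $\ho_v$ at times $>s$ are mutually independent. The dual weights are rate one exponentials. Each increment has the law of $I-J$, where $I,J$ are independent exponentials of rates $\frac12+\lambda$ and $\frac12-\lambda$.
\end{enumerate}
\end{proposition}

In \cite{Sep20} the independence is stated for the edge increments along a down-right path. To get (ii), take the staircase between times $s-1$ and $s$, and recall that $I\wedge J$ is independent of $I-J$. By \eqref{e:back} we have $T(o,v)\le H^\lambda(v)$, with equality only along $\Gamma^\lambda:=\Gamma^\lambda_o$. Therefore
\begin{equation}\label{e:argmax}
\Gamma^\lambda(s)\text{ is the maximizer of }x\mapsto T(o,(x,s))-H^\lambda(x,s).
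\end{equation}
We drop the superscript when $\lambda=0$. For $x+t$ odd, define the \emph{arrow} $\arr(x,t)$ to be $+1$ if $H(x+1,t)<H(x-1,t)$ and $-1$ otherwise. All the paths $\Gamma_v$ follow the rule $(x,t-1)\to(x+\arr(x,t),t)$, so two of them that are ordered at one time remain ordered.

\subsection{Transversal fluctuations}

\begin{proposition}\label{p:tf}
The following hold for all integers $s\ge1$ and all $u\ge0$.
\begin{enumerate}
\item[(i)] $\P(\max_t|\Gamma_s(t)|\ge us^{2/3})\le Ce^{-cu}$.
\item[(ii)] $\P(|\Gamma^\lambda(s)-\nu(\lambda)s|\ge us^{2/3})\le Ce^{-cu}$, uniformly in $\lambda\in[0,\frac14]$.
\end{enumerate}
\end{proposition}

Both are known with $u^3$ in the exponent. Part (i) is \cite[Proposition C.9]{BGZ21}. Part (ii) is the exit point bound for stationary LPP \cite{Bha20,EJS23}, because the point at which $\Gamma^\lambda$ leaves a rectangle is distributed as a stationary exit point; see \cite{SS20}. We also use the following two results.

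\begin{proposition}[{\cite[Theorem 2]{BB21}}]\label{p:onept}
For each $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, for all small $\delta>0$, all $n\ge n_0(\delta,\epsilon)$ and all $t\in[\epsilon n,(2-\epsilon)n]$, we have $\P(|\Gamma_n(t)|\le\delta n^{2/3})\le C_\epsilon\delta$.
\end{proposition}

\begin{proposition}[\cite{DV21}]\label{p:conv}
The linearly interpolated paths $\pi_n(s)=n^{-2/3}\Gamma_n(2ns)$ converge in law in $C[0,1]$ to a positive constant multiple $\pi$ of $\Pi$.
\end{proposition}

\begin{lemma}\label{l:spread}
There are constants $\kappa>0$ and $D\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] $\P(\Gamma_s(s)>3\kappa s^{2/3})\ge\frac13$ for all large integers $s$.
\item[(ii)] For every real $r\ge1$ there is an integer $s\in[1,r]$ with $\P(\Gamma(s)\ge\kappa r^{2/3})\ge\frac16$.
\item[(iii)] For every real $r\ge1$, $\P(\Gamma\ge-Dr^{2/3}\on[0,r])\ge\frac{11}{12}$.
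\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{p:onept} and symmetry. For even $w>0$, let $\gamma$ be the geodesic from $(-w,0)$ to $(-w,2s)$. By ordering, either $\Gamma(2s)<-w$, or $\Gamma\ge\gamma$ on $[0,2s]$. Taking $s=\lceil r\rceil$ and $w$ a large multiple of $r^{2/3}$, we get (iii) from Proposition \ref{p:tf}.

For (ii) with $r$ large, take $s=\lfloor r/2\rfloor$ and an even $w\in[\kappa s^{2/3},\frac32\kappa s^{2/3}]$. By (i), $\P(\gamma(s)>w)\ge\frac13$. So one of $\{\Gamma(2s)<-w\}$ and $\{\Gamma(s)>w\}$ has probability at least $\frac16$. By symmetry this gives (ii), after decreasing $\kappa$. For bounded $r$, use $\P(\Gamma(1)=1)=\frac12$ and decrease $\kappa$ again.
\end{proof}

\section{A strict Sparre Andersen inequality}\label{s:SA}

Let $\cF_n=\{\Gamma\ge0\on[0,n]\}$ and $p_n=\P(\cF_n)$. Thus $p_0=1$, and $p_n=p(1,n)$ for $n\ge1$. This section proves the following bounds.

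\begin{proposition}\label{p:bounds}
There is $\eta>0$ such that $p_n\le Cn^{-\eta}$ for all $n\ge1$, and $p_n\ge n^{-1/2+\eta}$ for infinitely many $n$.
\end{proposition}

\subsection{Dual paths and the last reflection}
The \emph{dual path} from a vertex runs backwards in time by the rule $(x,t+1)\to(x-\arr(x,t),t)$. In other words, it always steps to the maximizing vertex in \eqref{e:forw}. Let $\hF_n$ be the event that the dual path from $o$ has nonnegative position during its first $n$ steps.

We record a non-crossing property. Let $\widehat\gamma$ be a dual path, and let $Y$ be a path satisfying $Y(t)\ge Y(t-1)+\arr(Y(t-1),t)$. Then
\begin{equation}\label{e:nocross}
\widehat\gamma(t+1)>Y(t)\quad\Longrightarrow\quad\widehat\gamma(t)>Y(t-1).
\end{equation}
Indeed, both differences are odd. So \eqref{e:nocross} can fail only if $\widehat\gamma(t+1)=Y(t-1)=x$ and $\widehat\gamma(t)=Y(t)=x-1$ for some $x$. The step of $\widehat\gamma$ then requires $\arr(x,t)=1$, while the step of $Y$ requires $\arr(x,t)=-1$.

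\begin{lemma}\label{l:last}
For every integer $n\ge0$ we have $\sum_{k=0}^n\P(\hF_{2k}\cap\cF_{2n-2k})\ge1$.
\end{lemma}

\begin{proof}
Define the reflected path by $Y(0)=0$ and $Y(t)=|Y(t-1)+\arr(Y(t-1),t)|$. Let $2k$ be its last zero in $[0,2n]$, and let $z=(1,2k+1)$. On $[2k+1,2n+1]$ the path $Y$ is at least $1$ and coincides with $\Gamma_z$. Let $\widehat\gamma$ be the dual path from $z$. Since $\widehat\gamma(2k+1)>Y(2k)$, repeated use of \eqref{e:nocross} gives $\widehat\gamma(t+1)>Y(t)\ge0$ for $0\le t\le2k$. Thus the translate by $z$ of the event $\hF_{2k}\cap\cF_{2n-2k}$ occurs. The lemma follows from a union bound over $k$ and translation invariance.
\end{proof}

\subsection{A polynomial gain in the Harris inequality}

\begin{lemma}\label{l:harris}
For all even $a,b\ge0$ we have $\P(\hF_a\cap\cF_b)\le p_ap_b$. Moreover, there is $\epsilon>0$ such that for all even $a,b\ge2$,
$$\P(\hF_a\cap\cF_b)\le C(a\wedge b)^{-\epsilon}p_ap_b+C(a\wedge b)^{-4}.$$
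\end{lemma}

The first assertion and Lemma \ref{l:last} give \eqref{e:SA}. We prepare the proof in three steps.

\subsubsection{The two events as functions of one profile}
Let $f(x)=H(x,0)$ for even $x$. Define the \emph{value} of a path $\gamma$ on $[0,t]$ to be
$$f(\gamma(0))+\sum_{i=1}^t\ho_{(\gamma(i),i)}.$$
By \eqref{e:forw}, the dual path from $(0,t)$ has the largest value among the paths ending at $(0,t)$. For even $t\ge2$, let $V^{\pm}(t)$ be the largest value of such a path with $\pm\gamma(1)>0$.

By \eqref{e:nocross} and its mirror image, the sign of $\widehat\gamma(i+1)-\Gamma(i)$ does not depend on $i\ge0$, for any dual path $\widehat\gamma$. So $\Gamma(t-1)>0$ if and only if the dual path from $(0,t)$ is negative at time $1$. Hence, for even $b$, almost surely
\begin{equation}\label{e:Fb}
\cF_b=\{V^-(t)>V^+(t)\text{ for }t=2,4,\dots,b\}.
\end{equation}
Write $\cF_b[f,\ho]$ for the right side. Since $f(0)=0$, this event is decreasing in each value $f(x)$ with $x>0$, and increasing in each value $f(x)$ with $x<0$.

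By \eqref{e:back}, the function $-H(x,-t)$ satisfies the recursion \eqref{e:forw} with the weights $\check\omega_{(x,t)}=\omega_{(x,-t)}$. The dual path from $o$ always steps to the smaller value of this function. Therefore
$$\hF_a=\cF_a[-f,\check\omega].$$
By Proposition \ref{p:buse}(ii), the profile $f$ and the restrictions of $\ho$ and $\check\omega$ to positive times are independent, and $-f$ has the law of $f$. In particular $\P(\hF_a)=p_a$.

\subsubsection{One variable for each scale}
For $k\ge0$ put
$$\sigma_k=2^k,\qquad \ell_k=2\cdot4^k,\qquad t_k=2\cdot8^k,$$
and let $\ell_{-1}=t_{-1}=0$. Only the law of $f$ matters, so we may construct it as follows. For $x>0$ write $f(x)=\sum_{1\le i\le x/2}(I_i-J_i)$, with independent exponentials of rate $\frac12$. Let $S_k$ be the sum of the $I_i$ over the block $\ell_{k-1}<2i\le\ell_k$. The proper partial sums within this block can be realized as $S_k$ times the order statistics of independent uniform variables on $[0,1]$, independent of $S_k$.

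Let $W$ consist of all these uniform variables, the variables $-J_i$, and the increments of $f$ to the left of $0$. Then $f=f_{S,W}$, the coordinates of $(S,W)$ are independent, and each $\operatorname{sgn}(x)f(x)$ is a nondecreasing function of every coordinate. So $\cF_b[f,\ho]$ is decreasing in $(S,W)$, and $\cF_a[-f,\check\omega]$ is increasing in $(S,W)$. Each depends on finitely many variables.

\subsubsection{Good scales}
Given $B>0$, call $k\ge1$ \emph{good} if
\begin{enumerate}
\item[(G1)] $|S_k-\E S_k|\le B\sigma_k$;
\item[(G2)] every path ending at $(0,t_k)$ has value at most $2t_k+B\sigma_k$;
\item[(G3)] some path from $(\ell_k,0)$ to $(0,t_k)$ has value at least $2t_k-B\sigma_k$.
\end{enumerate}

\begin{lemma}\label{l:good}
There is $B$ such that, for every $m\ge1$, the probability that more than $m/8$ of the scales $1,\dots,m$ fail to be good is at most $e^{-10m}$. The same holds if values are computed with $-f$ in place of $f$.
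\end{lemma}

We defer the proof to Section \ref{ss:good} and fix this $B$. Let $\nu_k$ be the law of $S_k$, which has variance $3\sigma_k^2$ for $k\ge1$. By the central limit theorem there are $\delta>0$ and $k_0\ge1$ such that
\begin{equation}\label{e:clt}
\nu_k\big([0,\E S_k-3B\sigma_k)\big)\ge\delta,\qquad \nu_k\big((\E S_k+3B\sigma_k,\infty)\big)\ge\delta\qquad(k\ge k_0).
\end{equation}
By monotonicity there is a threshold $\alpha_k\in[0,\infty]$, depending only on the variables other than $S_k$, such that $\cF_b[f,\ho]$ occurs if $S_k<\alpha_k$ and fails if $S_k>\alpha_k$.

Suppose that $t_k\le b$ and that $k$ is good. Increasing $S_k$ by $2B\sigma_k$ increases $f(\ell_k)$ by the same amount, and leaves $V^-(t_k)$ unchanged. By (G2) and (G3), it makes $V^+(t_k)\ge V^-(t_k)$. So $\alpha_k\le S_k+2B\sigma_k$. With (G1), this shows:
\begin{equation}\label{e:pivot}
\text{if $t_k\le b$, $k$ is good and $\cF_b$ occurs, then }|\alpha_k-\E S_k|\le3B\sigma_k.
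\end{equation}

\begin{proof}[Proof of Lemma \ref{l:harris}]
Let $W'$ be an independent copy of $W$. For $u\in[0,1]$, let $S^u$ be obtained from $S$ by resampling each coordinate independently with probability $u$. Define
$$\mathcal E_u=\cF_b[f_{S,W},\ho]\cap\cF_a[-f_{S^u,W'},\check\omega],\qquad Q(u)=\P(\mathcal E_u).$$
Then $Q(1)=p_ap_b$. The Harris inequality in the variables $W$, applied conditionally on $S,\ho,\check\omega$, gives $\P(\hF_a\cap\cF_b)\le Q(0)$.

Given all variables other than the pair $(S_k,S^u_k)$, the event $\mathcal E_u$ is $\{S_k<\alpha_k,\ S^u_k>\beta_k\}$ up to a null set, for a second threshold $\beta_k$. The pairs are independent over $k$, and the law of each is affine in $u$. Therefore $Q'(u)=\sum_k\E\Delta_k$, where
\begin{align*}
\Delta_k&=\nu_k([0,\alpha_k))\,\nu_k((\beta_k,\infty))-\nu_k\big([0,\alpha_k)\cap(\beta_k,\infty)\big)\\
&=\nu_k\big([0,\alpha_k\wedge\beta_k)\big)\,\nu_k\big((\alpha_k\vee\beta_k,\infty)\big)\ \ge\ 0 .
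\end{align*}
Only finitely many terms are nonzero. This proves the first assertion.

Let $m$ be the largest integer with $t_m\le a\wedge b$. By adjusting $C$ we may assume that $m\ge4k_0$. Suppose that $\mathcal E_u$ occurs and that $k\in[k_0,m]$ is good for both $(S,f_{S,W},\ho)$ and $(S^u,-f_{S^u,W'},\check\omega)$. Then \eqref{e:pivot} applies. The same argument, with $S_k^u$ decreased by $2B\sigma_k$, gives $|\beta_k-\E S_k|\le3B\sigma_k$. By \eqref{e:clt}, $\Delta_k\ge\delta^2$.

By Lemma \ref{l:good}, outside an event of probability $2e^{-10m}$, at least $m/2$ scales in $[k_0,m]$ are good for both triples. Hence
$$Q'(u)\ge\tfrac12\delta^2m\,\big(Q(u)-2e^{-10m}\big).$$
Integrating, $Q(0)\le e^{-\delta^2m/2}Q(1)+2e^{-10m}$. Since $8^m$ is comparable to $a\wedge b$ and $e^{10}>8^4$, the second assertion follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:bounds}}
We begin with the lower bound. Let $0<\eta<\min\{\epsilon/4,1/6\}$, and suppose that $p_k\le C(1+k)^{-1/2+\eta}$ for all $k$. Apply Lemma \ref{l:harris} to the sum in Lemma \ref{l:last}, with $a=2k$ and $b=2n-2k$. By the first assertion, the terms with $a\wedge b\le\sqrt n$ contribute at most $Cn^{-1/4+3\eta/2}$. By the second, the other terms contribute at most $Cn^{-\epsilon/2+2\eta}+Cn^{-1}$. So the sum tends to $0$, which contradicts Lemma \ref{l:last}.

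For the upper bound, take $b=t_m$ with $m\ge4k_0$. For $k\in[k_0,m]$ let $Z_k$ be the indicator of $\{S_k>\E S_k+3B\sigma_k\}$. Condition on all variables other than $S_k$. The conditional mean of $(\E Z_k-Z_k)\mathbf 1_{\cF_b}$ is nonnegative by monotonicity. If $\alpha_k\le\E S_k+3B\sigma_k$, it equals $\E Z_k$ times the conditional probability of $\cF_b$. By \eqref{e:clt} and \eqref{e:pivot},
$$\E[(\E Z_k-Z_k)\mathbf 1_{\cF_b}]\ge\delta\,\P(\cF_b,\ k\text{ is good}).$$
Let $Z=\sum_{k=k_0}^m(\E Z_k-Z_k)$. Lemma \ref{l:good} gives $\E[Z\mathbf 1_{\cF_b}]\ge\frac12\delta m(p_b-e^{-10m})$. So either $p_b\le2e^{-10m}$, or $\E[Z\mid\cF_b]\ge\delta m/4$. In the second case $\P(Z\ge\delta m/8\mid\cF_b)\ge\delta/8$, because $Z\le m$. Hoeffding's inequality then gives $p_b\le8\delta^{-1}e^{-\delta^2m/32}$. In both cases $p_{t_m}\le Ce^{-cm}$. Since $p_n$ is nonincreasing, the upper bound follows after decreasing $\eta$. \qed

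\subsection{Most scales are good}\label{ss:good}

\begin{proof}[Proof of Lemma \ref{l:good}]
For $j\ge0$, let $T_j(x,y)$ be the largest total dual weight of a path from $(x,t_{j-1})$ to $(y,t_j)$, first vertex omitted, minus $2(t_j-t_{j-1})$. Let $\xi_j$ be the smallest number $\xi\ge1$ for which all of the following hold:
\begin{itemize}
\item $T_j(x,y)+|x-y|/(2\sigma_j)\le\xi\sigma_j(1+|x|/\ell_j)^{1/4}$ for all $x,y$ joined by a path;
\item $T_j(x,x)\ge-\xi\sigma_j(1+|x|/\ell_j)^{1/4}$ for all $x\in\ell_j\Z$, and $T_j(\ell_j,0)\ge-\xi\sigma_j$;
\item $|f(\pm x)-f(\pm\ell_{j-1})|\le\xi\sigma_j$ for $\ell_{j-1}\le x\le\ell_j$, and $|S_j-\E S_j|\le\xi\sigma_j$.
\end{itemize}
The $\xi_j$ are independent, and they do not change when $f$ is replaced by $-f$. We have $\P(\xi_j>u)\le Ce^{-cu}$. For the first condition this is Lemma \ref{l:env}. For the second it is Proposition \ref{p:tails}(i) and a union bound (for $j\le1$ it is trivial). For the third it is the maximal form of Bernstein's inequality.

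Given $K\ge1$, say that $j$ \emph{spoils} $k$ if $\xi_j>K2^{|j-k|/4}$. Let $U_j$ be the number of $k\in[1,m]$ spoiled by $j$. Then $U_j\le1+8\log_2\xi_j$, and $U_j=0$ unless $\xi_j>K2^{(j-m)_+/4}$. So we can fix $K$, independently of $m$, such that $\E e^{88U_j}\le1+\frac14\,2^{-(j-m)_+}$ for all $j$. Then $\E\exp(88\sum_jU_j)\le e^m$, and $\P(\sum_jU_j>m/8)\le e^{-10m}$.

It remains to choose $B$ so that every unspoiled $k$ is good. Condition (G1) holds once $B\ge K$. Summing the bounds on $f$ over the blocks, and using $\ell_k/\ell_j=4^{k-j}$, we get for all $x$ and all $\rho\ge0$
\begin{equation}\label{e:unspoiled}
|f(x)|\le CK\sigma_k(1+|x|/\ell_k)^{5/8},\qquad \sum_{j=0}^k\xi_j\sigma_j(1+\rho\ell_k/\ell_j)^{1/4}\le CK\sigma_k(1+\rho)^{1/4}.
\end{equation}
Consider a path ending at $(0,t_k)$. Let $x_j$ be its position at time $t_j$, and let $\rho=\max_{-1\le j\le k}|x_j|/\ell_k$. As $x_k=0$, we have $\sum_{j=0}^k|x_j-x_{j-1}|/(2\sigma_j)\ge\rho\sigma_k$. By \eqref{e:unspoiled} the value of the path is at most
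$$2t_k+\sigma_k\big(CK(1+\rho)^{5/8}-\rho\big).$$
The bracket is bounded above in terms of $K$ alone, which gives (G2). For (G3), take the best path that passes through $(\ell_k,t_j)$ for $-1\le j<k$ and ends at $(0,t_k)$. By \eqref{e:unspoiled} with $\rho=1$, its value is at least $2t_k-CK\sigma_k$.
\end{proof}

\section{Quasi-multiplicativity for the semi-infinite geodesic}\label{s:quasi}

For real $w,n\ge0$ let
$$g(w,n):=\P(\Gamma\ge-w\on[0,n]).$$
A set $\cA$ of paths on $[0,s]$ starting from $o$ is \emph{increasing} if $\gamma\in\cA$ and $\gamma'\ge\gamma$ imply $\gamma'\in\cA$. For a longer path, membership in $\cA$ refers to its restriction to $[0,s]$.

\subsection{A gluing inequality}

\begin{lemma}\label{l:glue}
Let $s\ge1$ be an integer and let $\cA$ be an increasing set of paths on $[0,s]$. For all real $y$ and all $w,n\ge0$,
$$\P\big(\Gamma\in\cA,\ \Gamma\ge y-w\on[s,s+n]\big)\ge\P\big(\Gamma\in\cA,\ \Gamma(s)\ge y\big)\,g(w,n).$$
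\end{lemma}

\begin{proof}
Rounding $y$ up, we may assume that $v=(y,s)$ is a vertex. By \eqref{e:back} and \eqref{e:forw}, the arrows are determined by the increments of $H(\cdot,s)$, the weights at times $<s$, and the dual weights at times $>s$. Keep the last two fixed and increase the increments, that is, add a nondecreasing function to $H(\cdot,s)$. In either recursion, the change at a vertex lies between the changes at the two vertices from which it is computed. So $H(\cdot,t)$ changes by a nondecreasing function for every $t$, and every arrow weakly decreases.

A path that follows the arrows is a nondecreasing function of them. Consider the events $\{\Gamma\in\cA,\Gamma(s)\ge y\}$ and $\{\Gamma_v\ge y-w\on[s,s+n]\}$. The first uses arrows at times $\le s$, and the second uses arrows at times $>s$. By Proposition \ref{p:buse}(ii) they are conditionally independent given the increments of $H(\cdot,s)$, and both conditional probabilities are nonincreasing in these independent increments. By the Harris inequality the events are positively correlated. On their intersection, $\Gamma\ge\Gamma_v$ from time $s$ on.
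\end{proof}

\begin{lemma}\label{l:reg}
\begin{enumerate}
\item[(i)] For $0\le w\le w'$ and all $n$, we have $g(w',n)\le C\big(\frac{1+w'}{1+w}\big)^Cg(w,n)$. For $1\le r\le n$, we have $g(r^{2/3},n)\ge c(r/n)^C$.
\item[(ii)] If $v=(w,s)$ is a vertex with $1\le s\le n$ and $w\ge Ds^{2/3}$, then $\P(\Gamma_v\ge0\on[s,n])\le2g(2w,n)$.
\item[(iii)] For $1\le r\le n$, we have $c\,g(r^{2/3},n)\le p(r,n)\le C\big(1+\log\frac nr\big)^Cg(r^{2/3},n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{l:glue} with $s=y=1$ gives $g(w,n)\ge\frac12g(w+1,n)$. For $w\ge D$, put $r=(w/D)^{3/2}$ and take $s$ from Lemma \ref{l:spread}(ii). With probability at least $\frac1{12}$, we have both $\Gamma\ge-w$ on $[0,s]$ and $\Gamma(s)\ge\kappa w/D$. So Lemma \ref{l:glue} gives $g(w,n)\ge\frac1{12}g((1+\kappa/D)w,n)$. Iterating these two bounds proves the first claim. The second follows because $g(Dn^{2/3},n)\ge\frac12$.

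(ii) The probability equals $g(w,n-s)$. Apply Lemma \ref{l:glue} with $\cA=\{\gamma\ge-w\on[0,s]\}$ and $y=-w$, and use Lemma \ref{l:spread}(iii).

(iii) Lemmas \ref{l:glue} and \ref{l:spread}(ii) give $p(r,n)\ge\frac16g(\kappa r^{2/3},n)$, and (i) gives the lower bound. For the upper bound let $s=\lceil r\rceil$. If $s>n$ the claim follows from (i), so assume $s\le n$. Let $v=(w,s)$ with $w=C'(1+\log\frac nr)r^{2/3}$. For $C'$ large, Proposition \ref{p:tf}(ii) and (i) give $\P(\Gamma(s)>w)\le g(r^{2/3},n)$. If $\Gamma(s)\le w$, then $\Gamma\le\Gamma_v$ from time $s$ on. So (ii) gives $p(r,n)\le g(r^{2/3},n)+2g(2w,n)$, and we conclude by (i).
\end{proof}

For the rest of this section and in Section \ref{s:finite}, we take $1\le r\le n$ with $n/r$ larger than a suitable absolute constant, and we write
$$\Lambda:=\log(n/r).$$
A quantity is \emph{negligible} if it is at most $Ce^{-c\Lambda^2}$. By Lemma \ref{l:reg} we have $p(r,n)\ge e^{-C\Lambda}$, so negligible terms are small compared with $p(r,n)^2$. The same lemma shows that
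\begin{equation}\label{e:rreg}
\Lambda^{-C}\le p(r',n)/p(r,n)\le\Lambda^C\qquad\text{if }r'\ge1\text{ and }\Lambda^{-6}\le r'/r\le\Lambda^6.
\end{equation}

\subsection{Decoupling of scales}

\begin{lemma}\label{l:dec}
Let $m\ge1$ and $m'\ge\Lambda^{18}m$ be integers, and let $v=(\Lambda^2(m')^{2/3},m')$. For every increasing set $\cA$ of paths on $[0,m]$,
$$\P(\Gamma_{o,v}\in\cA)\le2\,\P(\Gamma\in\cA)+Ce^{-c\Lambda^2}.$$
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda^2(m')^{-1/3}$, so that $\lambda\le\Lambda^{-4}m^{-1/3}$, and let $w=2\Lambda^2m^{2/3}$. By Proposition \ref{p:tf}(ii), outside an event of negligible probability, $\Gamma^\lambda$ passes to the right of $v$, and $|\Gamma^\lambda(m)|$ and $|\Gamma(m)|$ are at most $w$. The first property implies $\Gamma_{o,v}\le\Gamma^\lambda$.

Let $\gamma^\lambda$ be the geodesic from $o$ to the maximizer of $T(o,(x,m))-H^\lambda(x,m)$ over $|x|\le w\wedge m$, and define $\gamma^0$ likewise. By \eqref{e:argmax}, they agree with $\Gamma^\lambda$ and $\Gamma$ on $[0,m]$ outside an event of negligible probability. So it suffices to compare $\P(\gamma^\lambda\in\cA)$ with $\P(\gamma^0\in\cA)$.

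These two paths are the same function of the weights at times $<m$ and of $k\le w$ independent increments, of $H^\lambda(\cdot,m)$ and $H(\cdot,m)$ respectively. An increment of $H^\lambda$ has density $(\frac14-\lambda^2)e^{-|y|/2-\lambda y}$. The likelihood ratio is therefore $(1-4\lambda^2)^ke^{-\lambda Z}$, where $Z$ is the sum of the $k$ increments. Under the tilted law $|\E Z|\le C\lambda w\le\sqrt w$. By Bernstein's inequality, $|Z|\le\Lambda^2\sqrt w$ except with negligible probability. On that event the likelihood ratio is at most $e^{2/\Lambda}\le2$.
\end{proof}

\begin{proposition}\label{p:quasi}
If $\Lambda^3r\le m\le\Lambda^{-19}n$, then
$$\Lambda^{-C}p(r,m)p(m,n)\le p(r,n)\le\Lambda^Cp(r,m)p(m,n).$$
The first inequality holds for all $m\in[\Lambda^3r,n]$. In particular,
\begin{equation}\label{e:nreg}
p(r,m)\le\Lambda^Cp(r,n)\qquad\text{for }\Lambda^{-25}n\le m\le n.
\end{equation}
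\end{proposition}

\begin{proof}
For the lower bound, let $k=\lceil\Lambda^2\rceil$ and $s=\lfloor m/(4k)\rfloor$. Then $s$ is large and $[2ks,4ks]\subseteq[r,m]$. The geodesics from $(0,2is)$ to $(0,(2i+2)s)$, for $k\le i<2k$, are independent. By Lemma \ref{l:spread}(i), outside an event of negligible probability $(2/3)^k$, one of them has position at least $\kappa s^{2/3}$ at its middle time. If $\Gamma\ge0$ on $[r,m]$, then $\Gamma$ lies weakly to the right of all of them. Hence there is a deterministic time $t\in[r,m]$ with
$$\P\big(\Gamma\ge0\on[r,t],\ \Gamma(t)\ge\kappa s^{2/3}\big)\ge\frac{p(r,m)}{2k}.$$
Lemma \ref{l:glue} gives $p(r,n)\ge(2k)^{-1}p(r,m)g(\kappa s^{2/3},n)$. By Lemma \ref{l:reg}, the last factor is at least $\Lambda^{-C}p(m,n)$. This proves the lower bound. Since $p(m,n)\ge c(m/n)^C$, it also proves \eqref{e:nreg}.

For the upper bound, let $m'=\lceil\Lambda^{18}m\rceil$ and let $v$ be as in Lemma \ref{l:dec}. Except with negligible probability, $\Gamma$ passes to the left of $v$. In that case $\Gamma\le\Gamma_{o,v}$ up to time $m'$, and $\Gamma\le\Gamma_v$ afterwards. The paths $\Gamma_{o,v}$ and $\Gamma_v$ are independent, so
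$$p(r,n)\le2\,\P(\Gamma_{o,v}\ge0\on[r,m])\,\P(\Gamma_v\ge0\on[m',n]).$$
The first probability is at most $3p(r,m)$, by Lemma \ref{l:dec} applied with $\lfloor m\rfloor$. The second is at most $\Lambda^Cp(m,n)$, by Lemma \ref{l:reg}.
\end{proof}

\section{Upper and lower bounds for the finite geodesic}\label{s:finite}

In this section $n$ is an integer. We show that the two ends of $\Gamma_n$ contribute essentially independent factors.

\begin{proposition}\label{p:factor}
For $i=1,2,3$,
$$e^{-C(\log\Lambda)^{48}}p(r,n)^2\le P_i(r,n)\le\Lambda^Cp(r,n)^2.$$
\end{proposition}

\subsection{Upper bounds}\label{ss:upper}
We first compare the three probabilities:
\begin{equation}\label{e:chain}
P_1(r,n)\le P_2(2r,n),\qquad P_2(r,n)\le P_3(\Lambda^4r,n)+Ce^{-c\Lambda^2}.
\end{equation}
The first inequality is immediate. For the second, let $k=\lceil r\rceil$, and let $w$ be the smallest even integer that is at least $\Lambda^2r^{2/3}$. Consider the geodesics from $(-w,2jk)$ to $(-w,(2j+4)k)$ for $0\le j\le n/k$. By Proposition \ref{p:tf}(i), except with negligible probability, all of them stay in $[-2w,0]$. If $N_n<r$, then each excursion of $\Gamma_n$ below $0$ lasts at most $k$ steps, and so takes place within the time span of one of these geodesics. By ordering, $\Gamma_n\ge-2w\ge-(\Lambda^4r)^{2/3}$.

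By \eqref{e:chain} and \eqref{e:rreg}, it suffices to prove the upper bound for $P_3$. Let $v=(\Lambda^2n^{2/3},n)$ and $m=\lfloor\Lambda^{-18}n\rfloor$. Except with negligible probability, $\Gamma_n$ passes to the left of $v$. It then lies weakly to the left of $\Gamma_{o,v}$ and of $\Gamma_{v,(0,2n)}$. These two geodesics are independent, and the second is distributed as the time reversal of the first. By Lemma \ref{l:dec},
$$P_3(r,n)\le\big(2g(r^{2/3},m)+Ce^{-c\Lambda^2}\big)^2+Ce^{-c\Lambda^2}.$$
By Lemma \ref{l:reg}(iii) and \eqref{e:nreg}, we have $g(r^{2/3},m)\le\Lambda^Cp(r,n)$. This proves the upper bounds in Proposition \ref{p:factor}.

\subsection{Favourable events for the lower bound}

\subsubsection{Parameters}
Put $K=(\log\Lambda)^2$ and $\sigma=n^{1/3}$. Let $w$ be the smallest even integer that is at least $Kn^{2/3}$. Let $s$ be the smallest integer that is at least $K^{-36}n$ and has the parity of $n$. The middle slab runs from time $n_-=n-s$ to time $n_+=n+s$, and its duration is $d=2s$. Since $n\ge e^\Lambda$, $n$ exceeds any fixed power of $K$ or $\Lambda$. We shall use that
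\begin{equation}\label{e:aux}
wd^{-2/3}\ge cK^{25},\qquad\text{and}\qquad t^{1/6}|x|^{1/4}\le\sigma+|x|/\sigma\quad\text{for }0\le t\le n.
\end{equation}

\subsubsection{The events $\mathbf{End}^\pm$}
Let $\mathbf{End}^-$ be the event that
\begin{enumerate}
\item[(a)] $\Gamma_{o,(w,n_-)}\ge0$ on $[r,n_-]$;
\item[(b)] $T(o,(x,n_-))\le2n_-+2K\sigma-|x|/\sigma$ for all even $x$ with $|x|\le n_-$;
\item[(c)] $T(o,(4w,n_-))\ge2n_--K^3\sigma$.
\end{enumerate}
It depends on the weights at times $<n_-$. Let $\mathbf{End}^+$ be its image under the reflection $t\mapsto2n-t$, which depends on the weights at times $>n_+$.

\begin{lemma}\label{l:end}
$\P(\mathbf{End}^+)=\P(\mathbf{End}^-)\ge\frac12p(r,n)$.
\end{lemma}

\subsubsection{The event $\mathbf{Mid}$}
Let $M(x,y)$ be the weight of the geodesic from $(x,n_-)$ to $(y,n_+)$, both endpoints included, minus $2d$. Let $\mathbf{Mid}$ be the event that
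\begin{enumerate}
\item[(d)] $M(4w,4w)\ge K^4\sigma$;
\item[(e)] $M(x,y)\le K\sigma+|x|/\sigma$ for all $x,y$ joined by a path with $x\wedge y<w$;
\item[(f)] the geodesic from $(w,n_-)$ to $(w,n_+)$ is nonnegative.
\end{enumerate}
It depends on the weights at times in $[n_-,n_+]$.

\begin{lemma}\label{l:mid}
$\P(\mathbf{Mid})\ge e^{-CK^{24}}$.
\end{lemma}

Both lemmas are proved in Section \ref{ss:fav}.

\subsection{Proof of Proposition \ref{p:factor}, lower bounds}
Suppose that $\mathbf{End}^-\cap\mathbf{Mid}\cap\mathbf{End}^+$ occurs. By (c) and (d), some path from $o$ to $(0,2n)$ has total weight at least $4n+(K^4-2K^3)\sigma$. By (b) and (e), a path whose position at time $n_-$ or $n_+$ is less than $w$ has total weight at most $4n+5K\sigma$. Hence $\Gamma_n(n_\pm)\ge w$. By (a), (f) and ordering, $\Gamma_n\ge0$ on $[r,2n-r]$. The three events are independent, so Lemmas \ref{l:end} and \ref{l:mid} give the lower bound for $P_1$.

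If $r\le2\Lambda^5$, then $P_2(r,n)$ and $P_3(r,n)$ are at least $P_1(1,n)$, and \eqref{e:rreg} finishes the proof. If $r>2\Lambda^5$, apply \eqref{e:chain} at the scale $r/\Lambda^5$. It shows that both are at least $P_1(r/(2\Lambda^5),n)$ up to a negligible error, and \eqref{e:rreg} applies again. \qed

\subsection{Probabilities of the favourable events}\label{ss:fav}

\begin{proof}[Proof of Lemma \ref{l:end}]
Let $m'$ be the smallest even integer that is at least $\Lambda^{-6}n$. Let $m=\lfloor\Lambda^{-18}m'\rfloor$, and let $v$ be as in Lemma \ref{l:dec}. The position of $v$ is at most $w/2$, and $\Lambda^2(m')^{1/3}\le2\sigma$. Define
\begin{align*}
\mathcal S&=\big\{\Gamma\text{ passes to the left of }v,\quad \xi(0,m')\le\Lambda^2,\quad T(o,(0,m'))\ge2m'-2\sigma\big\},\\
\mathcal G&=\big\{\Gamma_v(n_-)\le w,\quad \xi(m',n_-)\le K,\quad T((0,m'),(4w,n_-))\ge2(n_--m')-\tfrac12K^3\sigma\big\}.
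\end{align*}
By Propositions \ref{p:tails} and \ref{p:tf} and Lemma \ref{l:env}, $\P(\mathcal S^c)$ is negligible and $\P(\mathcal G^c)\le Ce^{-cK}$. For the last condition in $\mathcal G$ we used $(4w)^2/(n_--m')\le CK^2\sigma$.

Let $\cF=\{\Gamma\ge0\on[r,n]\}$. We claim that $\cF\cap\mathcal S\cap\mathcal G\subseteq\mathbf{End}^-$. On this intersection $\Gamma(n_-)\le\Gamma_v(n_-)\le w$, so (a) holds by ordering. Concatenation at $(0,m')$ gives (c). For (b), split a path at its position $y$ at time $m'$. By \eqref{e:env} and \eqref{e:aux},
$$T(o,(x,n_-))-2n_-\le\max_y\Big(2\sigma-\frac{|y|}{(m')^{1/3}}+K\sigma+\sigma+\frac{|y|}\sigma-\frac{|x-y|}\sigma\Big)\le(K+3)\sigma-\frac{|x|}\sigma,$$
since $(m')^{1/3}\le\sigma/2$. This proves the claim.

On $\cF\cap\mathcal S$ we have $\Gamma_{o,v}\ge0$ on $[r,m]$. That event depends on the weights at times $<m'$, so it is independent of $\mathcal G$. By Lemma \ref{l:dec} and \eqref{e:nreg},
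$$\P(\cF\cap\mathcal S\cap\mathcal G^c)\le3p(r,m)\,Ce^{-cK}\le\Lambda^Ce^{-c(\log\Lambda)^2}p(r,n)\le\tfrac14p(r,n).$$
Also $\P(\mathcal S^c)\le\frac14p(r,n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mid}]
Let $\mathcal P$ be the event that some path from $(4w,n_-)$ to $(4w,n_+)$, contained in $\{x>3w\}$, has weight at least $2d+K^4\sigma$. Divide $[n_-,n_+]$ into $k=\lceil K^{24}\rceil$ intervals of even length, each of length at least $s/k$. By Proposition \ref{p:tails}(ii) and independence, with probability at least $c^k$, the passage time from position $4w$ to position $4w$ across each interval exceeds twice its length by at least $(s/k)^{1/3}$. In that case
$$M(4w,4w)\ge k^{2/3}s^{1/3}\ge K^4\sigma.$$
By Proposition \ref{p:tf}(i) and \eqref{e:aux}, the geodesic from $(4w,n_-)$ to $(4w,n_+)$ leaves $\{x>3w\}$ with probability at most $Ce^{-cK^{25}}$. Hence $\P(\mathcal P)\ge e^{-CK^{24}}$.

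Write $\xi=\xi(n_-,n_+)$. By \eqref{e:env} and \eqref{e:aux},
\begin{equation}\label{e:M}
M(x,y)\le\xi d^{1/3}-|x-y|d^{-1/3}+\sigma+|x|/\sigma .
\end{equation}
Let $\mathcal Q$ be the event that, for all $x$, every path that crosses the slab from $(x,n_-)$ and has all its positions at most $3w$ has weight at most $2d+K\sigma+|x|/\sigma$. This event is independent of $\mathcal P$. By \eqref{e:M} and Lemma \ref{l:env}, $\P(\mathcal Q)\ge\P(\xi\le K-1)\ge\frac12$.

Let $\mathcal R$ be the event that $\xi\le wd^{-2/3}$, that (f) holds, and that the geodesic from $(2w,n_-)$ to $(2w,n_+)$ has all its positions at most $3w$. Then $\P(\mathcal R^c)\le Ce^{-cK^{25}}$, and so $\P(\mathcal P\cap\mathcal Q\cap\mathcal R)\ge e^{-CK^{24}}$.

On this intersection (d) and (f) hold. To check (e), let $x\wedge y<w$. If $x\vee y\le2w$, then by ordering the geodesic for $M(x,y)$ has all its positions at most $3w$, and $\mathcal Q$ applies. Otherwise $|x-y|>w$, and \eqref{e:M} gives $M(x,y)\le\sigma+|x|/\sigma$.
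\end{proof}

\section{Existence of the exponent and proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:semi}]
For $0\le u\le v$ let $L(u,v)=-\log p(e^u,e^v)$. It is nondecreasing in $v$, and $0\le L(u,v)\le C(1+v-u)$ by Lemma \ref{l:reg}. With $\pi$ as in Proposition \ref{p:conv}, put
$$\phi(h)=-\tfrac12\log\P\big(\min\pi\ge-2e^{-2h/3}\big).$$
Fix a large $h$, and let $r\to\infty$ with $n=\lfloor e^hr\rfloor$. By Proposition \ref{p:conv} and the portmanteau theorem,
$$\limsup_{r\to\infty}P_3(r,n)\le e^{-2\phi(h)}\le\liminf_{r\to\infty}P_3(8r,n).$$
Proposition \ref{p:factor} and \eqref{e:rreg} compare both $P_3(r,n)$ and $P_3(8r,n)$ with $p(r,n)^2$. So there is $u_0(h)$ such that
\begin{equation}\label{e:oneblock}
|L(u,u+h)-\phi(h)|\le C(\log h)^{48}\qquad\text{for all }u\ge u_0(h).
\end{equation}

We now use a standard argument for almost additive functions. Let
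$$E_k=\sup_{u\ge0}\Big|L(u,u+kh)-\sum_{i=0}^{k-1}L(u+ih,u+(i+1)h)\Big|.$$
Then $E_1=0$. For $k\ge2$, Proposition \ref{p:quasi} gives $E_k\le E_{\lfloor k/2\rfloor}+E_{\lceil k/2\rceil}+C\log(kh)$. Iterating,
$$E_k\le C\sum_{0\le j\le\log_2k}2^j\log(2^{1-j}kh)\le Ck\log h .$$
In the sum defining $E_k$, at most $u_0(h)/h+1$ terms are not covered by \eqref{e:oneblock}, and each of these is at most $Ch$. Using the monotonicity of $L$ for lengths that are not multiples of $h$, we obtain
$$\limsup_{z\to\infty}\ \sup_{u\ge0}\Big|\frac{L(u,u+z)}z-\frac{\phi(h)}h\Big|\le\frac{C(\log h)^{48}}h .$$
As $h$ is arbitrary, $L(u,u+z)/z$ converges to a limit $\theta$ as $z\to\infty$, uniformly in $u\ge0$, and $\phi(h)/h\to\theta$. Taking $u=0$, Proposition \ref{p:bounds} gives $\eta\le\theta\le\frac12-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Combine Theorem \ref{t:semi} with Proposition \ref{p:factor}. The last assertion is the case $r=1$ of $P_1$.
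\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dl}]
We may replace $\Pi$ by its constant multiple $\pi$. The assertion about the minimum restates $\phi(h)/h\to\theta$.

By Propositions \ref{p:onept} and \ref{p:conv}, $\P(\pi(s)=0)=0$ for each $s\in(0,1)$. So the zero set of $\pi$ is almost surely Lebesgue null, and $N_n/(2n)$ converges in law to $A$. Therefore
$$\limsup_nP_2(2xn,n)\le\P(A\le x)\le\liminf_nP_2(4xn,n),$$
and Theorem \ref{t:finite} gives the assertion about $A$.

The functions that attain their minimum in $[0,x]\cup[1-x,1]$ form a closed subset of $C[0,1]$. This set contains $\pi_n$ whenever $\Gamma_n\ge0$ on $[xn,2n-xn]$. By symmetry under time reversal, $2\P(\tau\le x)\ge\limsup_nP_1(xn,n)$, which gives the assertion about $\tau$. Since $2\theta<1$, both $\P(A\le x)/x$ and $\P(\tau\le x)/x$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tasep}]
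On the quadrant of vertices reachable from $o$, the function $H$ is the stationary LPP process of density $\frac12$ with bulk weights $\ho$ \cite[Section 3]{Sep20}, and $\Gamma$ is its competition interface. By the correspondence of \cite{FP05,BCS06}, the second class particle can be realized so that its $n$th jump occurs at time $H(\Gamma(n),n)$ and lands at $\Gamma(n)$. This time equals $T(o,(\Gamma(n),n))$. By Propositions \ref{p:tails}(i) and \ref{p:tf}(ii) and a union bound, it lies in $[n,3n]$ outside an event of probability $Ce^{-cn^{1/3}}$. Up to such errors, the required probability lies between $p_{\lceil t\rceil}$ and $p_{\lfloor t/3\rfloor}$, and Theorem \ref{t:semi} applies.
\end{proof}

\section{Concluding remarks and open questions}\label{s:dis}

Nothing in this section is claimed as a theorem.

\subsection{The value of the exponent}
By Corollary \ref{c:dl}, $\theta$ is a constant of the directed landscape, so it should be common to all models in the KPZ class. Seen from an interior point, a long geodesic has asymptotically stationary increments of index $2/3$, and the method of \cite{Mol99} suggests the exponent $1/3$ there. In view of the singularity proved in \cite{TS26}, we see no reason for $\theta$ to take this value. It would be interesting to decide whether $\theta<1/3$, to remove the $o(1)$ from our estimates, and to identify the law of $A$.

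\subsection{Other models}
Lemma \ref{l:last} uses only planarity and translation invariance. The passage from it to \eqref{e:SA} uses in addition the independence in Proposition \ref{p:buse}(ii) and the monotonicity of the two recursions. These have counterparts in other solvable last passage models and in the inverse gamma polymer, and we expect our arguments to extend to them. For general weights the Busemann increments are not known to be positively associated, and we do not know whether an inequality like \eqref{e:SA} holds.

\end{document}
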